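\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.95cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Asymptotically additive sequences are equivalent\\ to additive ones: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuneo proved that every asymptotically additive or almost additive sequence of potentials agrees, up to a uniformly sublinear error, with the Birkhoff sums of one continuous function. His proof finds that function as a limit in a quotient Banach space. We instead write it down as a uniformly convergent series and verify the conclusion in a few lines, with no quotient space and no formula for a quotient norm. For almost additive sequences, the series is fully explicit and the error is $O(\log n)$.
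\end{abstract}

\section{Introduction}

Let $T$ be a continuous map of a compact metric space $X$ into itself, and let $C(X)$ be the Banach space of continuous real functions on $X$, with the supremum norm $\|\cdot\|_\infty$. The Birkhoff sums and averages of a potential $f\in C(X)$ are
\[
S_nf=\sum_{i=0}^{n-1}f\circ T^i,\qquad A_nf=\frac1nS_nf .
\]
The non-additive thermodynamic formalism allows other sequences in place of $(S_nf)_{n\geq1}$. We are concerned with two classes of them, the first due to Barreira \cite{Barreira} and Mummert \cite{Mummert}, the second to Feng and Huang \cite{FH}.

\begin{definition}
We call $(f_n)_{n\geq1}\subset C(X)$
\begin{enumerate}
\item[(i)] \emph{almost additive}, with constant $C\geq 0$, when
\begin{equation}\label{eq:almost}
\|f_{n+m}-f_n-f_m\circ T^n\|_\infty\leq C\quad\text{for all }n,m\geq1;
\end{equation}
\item[(ii)] \emph{asymptotically additive} when
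\begin{equation}\label{eq:asymp}
\inf_{g\in C(X)}\limsup_{n\to\infty}\frac1n\|f_n-S_ng\|_\infty=0 .
\end{equation}
\end{enumerate}
\end{definition}

The purpose of this note is to give a simpler proof of the following result of Cuneo \cite[Theorem 1.2]{Cuneo}, which settled a question from \cite{CJPS}.

\begin{theorem}\label{th:main}
If $(f_n)_{n\geq1}\subset C(X)$ is asymptotically additive or almost additive, then some $f\in C(X)$ satisfies
\begin{equation}\label{eq:goal}
\lim_{n\to\infty}\frac1n\|f_n-S_nf\|_\infty=0 .
\end{equation}
\end{theorem}

As a consequence, the pressure, the equilibrium states, the weak Gibbs measures and the level sets of such a sequence are those of an ordinary potential; see \cite[Section 3]{Cuneo}.

The difficulty is that a minimizing sequence $(g_k)_{k\geq1}$ in \eqref{eq:asymp} need not converge, since an arbitrarily large coboundary $u-u\circ T$ may be added to each term. Cuneo therefore forms the quotient of $C(X)$ by the closure of the coboundaries. He shows, by two separate inequalities, that the quotient norm of $h$ equals $\lim_n\|A_nh\|_\infty$ (see also \cite[Proposition 2.35]{EFS}). He deduces that $(g_k)_{k\geq1}$ is Cauchy in the quotient, and concludes from the completeness of quotients of Banach spaces. Brice\~no and Iommi \cite{BI} follow the same route in their extension to amenable groups. We know of no other proof in the literature.

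Here we stay in $C(X)$ and \emph{average each term of the telescoping series} $g_1+\sum_k(g_{k+1}-g_k)$. That is, we take
\[
f=g_1+\sum_{k\geq1}A_{m_k}(g_{k+1}-g_k)
\]
with $m_k$ large. Averaging makes the terms summable, and it changes the Birkhoff sums of each term only by a bounded amount. The proof needs nothing else.

Both ingredients have precedents. The fact that $A_mh-h$ is a coboundary is familiar from the mean ergodic theorem, and it is used in the proof of \cite[Lemma 2.2]{Cuneo}. Summing small representatives of successive differences is the textbook way to show that a quotient space is complete. The simplification comes from noticing that the averages are themselves such representatives. The closure of the coboundaries, the quotient and the computation of its norm can then all be dropped.

Section~\ref{sec:proof} contains the proof, in the full Banach space generality of \cite[Theorem 2.1]{Cuneo}. It relies on none of the cited works. In Section~\ref{sec:further} we draw a logarithmic error bound from the same series, and we treat non-compact spaces.

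\section{Proof of the main result}\label{sec:proof}

Let $V$ be a normed space, $W\subset V$ a complete linear subspace, and $K:W\to W$ a linear map of norm at most $1$. Put $S_n=\sum_{i=0}^{n-1}K^i$, with $S_0=0$, and $A_n=\frac1nS_n$. Thus $\|A_n\|\leq1$.

\begin{theorem}\label{th:general}
If $(f_n)_{n\geq1}\subset V$ satisfies $\inf_{g\in W}\limsup_{n}\frac1n\|f_n-S_ng\|=0$, then $\lim_{n}\frac1n\|f_n-S_nf\|=0$ for some $f\in W$.
\end{theorem}

\begin{proof}
For each $k\geq1$, pick $g_k\in W$ with $\|f_n-S_ng_k\|\leq2^{-k}n$ for all large $n$, and set $h_k=g_{k+1}-g_k$. By the triangle inequality, $\|A_{m_k}h_k\|\leq2^{1-k}$ for some $m_k\geq 1$. Hence the series
\begin{equation}\label{eq:series}
f=g_1+\sum_{k\geq1}A_{m_k}h_k
\end{equation}
converges in $W$. Fix $j\geq 1$. Since $g_j=g_1+\sum_{k<j}h_k$, we have
\begin{equation}\label{eq:split}
f=g_j+\sum_{k<j}(A_{m_k}h_k-h_k)+\sum_{k\geq j}A_{m_k}h_k .
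\end{equation}
The first sum is a finite linear combination of vectors $K^ih-h$, and for each of them
\begin{equation}\label{eq:cancel}
S_n(K^ih-h)=K^nS_ih-S_ih
\end{equation}
is bounded in $n$. The second sum has norm at most $2^{2-j}$. Applying $S_n$ to \eqref{eq:split} therefore gives
\[
\limsup_{n\to\infty}\frac1n\|f_n-S_nf\|\leq2^{-j}+0+2^{2-j},
\]
and $j$ is arbitrary.
\end{proof}

With $V=W=C(X)$ and $Kh=h\circ T$, this is Theorem~\ref{th:main} for asymptotically additive sequences. The almost additive case follows, as it does in \cite{Cuneo}, because \eqref{eq:almost} implies \eqref{eq:asymp} \cite[Proposition A.5]{FH}. To keep the note self-contained we prove this known implication too. We use the averaged increments familiar from Kingman's decomposition of subadditive processes \cite{Kingman,delJunco}.

\begin{lemma}\label{lem:almost}
Assume \eqref{eq:almost}, and put $f_0=0$ and $b_m=\frac1m\sum_{i=0}^{m-1}(f_{i+1}-f_i\circ T)$. Then
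\begin{equation}\label{eq:bm}
\|f_n-S_nb_m\|_\infty\leq C\Big(1+\frac nm\Big),\qquad n,m\geq1 .
\end{equation}
In particular, \eqref{eq:asymp} holds.
\end{lemma}

\begin{proof}
All indices start at $0$. From $mb_m=f_m+\sum_{i<m}(f_i-f_i\circ T)$ we get
\[
mS_nb_m=\sum_{l<n}f_m\circ T^l+\sum_{i<m}(f_i-f_i\circ T^n).
\]
Replace each $f_m\circ T^l$ by $f_{m+l}-f_l$, and each $f_i\circ T^n$ by $f_{n+i}-f_n$. The total error is at most $(n+m)C$, and the right-hand side becomes
\[
mf_n+\Big(\sum_{i<m}f_i+\sum_{l<n}f_{m+l}\Big)-\Big(\sum_{l<n}f_l+\sum_{i<m}f_{n+i}\Big)=mf_n ,
\]
since both brackets equal $f_0+\dots+f_{n+m-1}$. Divide by $m$.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\begin{remark}
The same argument proves the theorem of Brice\~no and Iommi \cite[Theorem 1]{BI} on uniformly bounded representations $\pi$ of a countable amenable group. The integers $m_k$ become finite subsets of the group, and \eqref{eq:cancel} is replaced by the fact that the averages of $\pi(\gamma)h-h$ over F\o lner sets tend to $0$. The contribution of the last sum in \eqref{eq:split} gains a factor $\sup_\gamma\|\pi(\gamma)\|$.
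\end{remark}

\section{Further consequences and extensions}\label{sec:further}

Nothing in this section is needed for Theorem~\ref{th:main}.

\subsection{An explicit potential for almost additive sequences}

Because \eqref{eq:bm} holds for every $n$, all the choices in \eqref{eq:series} can be made in advance, and \eqref{eq:split} then yields a rate.

\begin{proposition}\label{prop:log}
Let $(f_n)_{n\geq1}\subset C(X)$ satisfy \eqref{eq:almost}, and let $b_m$ be as in Lemma~\ref{lem:almost}. Then the series
\[
f=f_1+\sum_{k\geq0}A_{2^k}\big(b_{2^{k+1}}-b_{2^k}\big)
\]
converges uniformly, and $\|f_n-S_nf\|_\infty\leq C\,(8\lceil\log_2n\rceil+10)$ for all $n\geq1$.
\end{proposition}

\begin{proof}
For $k\geq0$, take $m_k=2^k$, $g_k=b_{2^k}$ and $h_k=g_{k+1}-g_k$, so that $g_0=f_1$. By \eqref{eq:bm}, we have $\|S_ih_k\|_\infty\leq4C$ whenever $i\leq2^k$. The case $i=2^k$ gives $\|A_{m_k}h_k\|_\infty\leq2^{2-k}C$, so the series converges. The cases $i<2^k$, together with \eqref{eq:cancel}, give $\|S_n(A_{m_k}h_k-h_k)\|_\infty\leq8C$ for every $n$. Now \eqref{eq:split}, with $k$ starting at $0$, and \eqref{eq:bm} show that
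\[
\|f_n-S_nf\|_\infty\leq C(1+2^{-j}n)+8Cj+2^{3-j}Cn
\]
for every $j\geq0$. Choose $j=\lceil\log_2n\rceil$.
\end{proof}

\begin{remark}
Let $\mu$ be a quasi-Bernoulli measure on a one-sided full shift. This means that cylinders have positive mass and that, for some $D\geq1$, we have $D^{-1}\leq\mu[uv]/(\mu[u]\mu[v])\leq D$ for all words $u,v$. Applying Proposition~\ref{prop:log} to $f_n(x)=\log\mu[x_1\dots x_n]$, with $C=\log D$, we obtain a continuous $f$ such that
\[
K_n^{-1}\leq\mu[x_1\dots x_n]\,e^{-S_nf(x)}\leq K_n,\qquad K_n=D^{18}\,n^{8\log_2D}.
\]
So the subexponential constants in \cite[Corollary 4.2]{Cuneo} may be taken polynomial in $n$. This does not decide whether they may be taken bounded, a question discussed in \cite[Section 4]{Cuneo} and \cite{HS}.
\end{remark}

\subsection{Non-compact spaces and discontinuous sequences}

Let $X$ now be any topological space, with $T$ continuous. The elements of $C(X)$ may be unbounded, and we allow the $f_n$ to be arbitrary real functions. The extension of Theorem~\ref{th:main} to this setting \cite[Theorem 4.6 and Proposition 4.7]{Cuneo} needs one more line.

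\begin{theorem}
If $(f_n)_{n\geq1}$ satisfies \eqref{eq:asymp}, or if the $f_n$ are continuous and satisfy \eqref{eq:almost}, then \eqref{eq:goal} holds for some $f\in C(X)$.
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{lem:almost} uses neither compactness nor boundedness, so we may assume \eqref{eq:asymp}. Choose $g_k\in C(X)$ and define $h_k$ as in the proof of Theorem~\ref{th:general}. The function $S_nh_k$ is bounded for all large $n$, and hence so is $h_k=S_{n+1}h_k-(S_nh_k)\circ T$. Thus \eqref{eq:series} adds to $g_1$ a uniformly convergent series of bounded continuous functions, and the rest of that proof is unchanged.
\end{proof}

\end{document}
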